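\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\wto}{\rightharpoonup}

\title[Weak solutions for the isotropic Landau equation]{A short proof of global existence of weak solutions for the isotropic Landau equation with Coulomb potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gualdani and Zamponi proved that the isotropic Landau equation with Coulomb potential has a global weak solution for every positive, even initial datum with finite mass, second moment and entropy. We give a short, self-contained proof of their theorem, which needs neither evenness nor strict positivity. Finite differences turn the equation into an ordinary differential equation with an $H$-theorem. One Gronwall estimate and weak compactness in $L^1$ then produce the solution.
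\end{abstract}

\maketitle

\section{Introduction}

The isotropic Landau equation
\begin{equation}\label{landau}
\begin{cases}
u_t=\Div(a\na u-u\na a),\qquad a=K*u,\qquad K(z)=\dfrac{1}{4\pi|z|},\qquad x\in\R^3,~~t>0,\\
u(\cdot,0)=u_0,
\end{cases}
\end{equation}
is a model for the homogeneous Landau--Coulomb equation, with the scalar $a$ taking the place of the diffusion matrix. Since $-\Delta a=u$, its right-hand side is formally
$$ a\Delta u-u\Delta a=a\Delta u+u^2. $$
The model conserves mass and dissipates the entropy $H=\int u\log u\,dx$. Unlike the Landau equation, it increases the second moment $E=\int|x|^2u\,dx$.

Krieger and Strain \cite{KS} introduced the model with a smaller coefficient in front of $u^2$; see also \cite{GKS}. Gualdani and Guillen \cite{GG} solved \eqref{landau} globally for a class of radial decreasing data. Gualdani and Zamponi \cite[Theorem 1]{GZ} constructed global weak solutions for positive even data with finite mass, second moment and entropy, and their survey \cite{GZr} lists the case without symmetry as open. Later Bowman and Ji \cite{BJ}, building on the work of Guillen and Silvestre \cite{GS}, proved that the Fisher information decreases. They obtained global smooth solutions without symmetry, for bounded data with finite Fisher information and sufficiently many moments. According to \cite{GGN}, this theory has not been extended to rough data. For the data of \cite{GZ}, the original proof is the only one we know.

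That proof solves an implicit time discretization with a $4$-Laplacian regularization on large balls, using monotone operators and the Leray--Schauder theorem. The gradient and the second moment are then estimated together, with the help of evenness. The limit requires weighted interpolation, the Aubin--Lions lemma, pointwise convergence of $a$ and $\na a$, and an intermediate ultra-weak formulation. The purpose of this note is to show that none of these ingredients is needed.

As in \cite{GZ}, we write $\gamma(x)=(1+|x|)^{-1}$ and denote by $W^{1,\infty}_c(\R^3)$ the compactly supported Lipschitz functions. Convergence in this space means convergence in $W^{1,\infty}$ with supports in a fixed ball.

\begin{theo}\label{thm}
Let $u_0:\R^3\to[0,\infty)$ satisfy
$$ 0<m:=\int_{\R^3}u_0\,dx<\infty,\qquad \int_{\R^3}|x|^2u_0\,dx<\infty,\qquad \int_{\R^3}u_0\log u_0\,dx<\infty. $$
There is a function $u:\R^3\times[0,\infty)\to[0,\infty)$, even in $x$ if $u_0$ is even, which has mass $m$ at all times and satisfies, with $a=K*u$ and for every $T>0$,
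\begin{align}
&\sup_{0\le t\le T}\int_{\R^3}(1+|x|^2+|\log u|)\,u\,dx<\infty,\label{t.mom}\\
&\sqrt u\in L^2(0,T;H^1(\R^3,\gamma\,dx)),\label{t.grad}\\
&a\in L^\infty(0,T;L^3_{loc}(\R^3)),\qquad \na a\in L^\infty(0,T;L^{3/2}_{loc}(\R^3)),\label{t.a}\\
&\pa_tu\in L^{4/3}(0,T;W^{2,4}(\R^3,\gamma^{-1}dx)')\cap(L^\infty(0,T;W^{1,\infty}_c(\R^3)))'.\label{t.dt}
\end{align}
The products $a\na u$ and $u\na a$ are integrable on $\R^3\times(0,T)$, and
\begin{align}
&\int_0^T\langle\pa_tu,\phi\rangle\,dt+\int_0^T\!\!\int_{\R^3}(a\na u-u\na a)\cdot\na\phi\,dx\,dt=0
\quad\forall\phi\in L^\infty(0,T;W^{1,\infty}_c(\R^3)),\label{t.weak}\\
&\lim_{t\to0^+}u(t)=u_0\quad\text{in }W^{2,4}(\R^3,\gamma^{-1}dx)'.\label{t.init}
\end{align}
\end{theo}

This contains every assertion of \cite[Theorem 1]{GZ}, with the exponent $r>1$ of that statement equal to $4/3$. The conditional boundedness result \cite[Theorem 2]{GZ} is a separate statement and is not treated here.

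The proof is organized around the vector field $G=(\na_x-\na_y)\big(u(x)u(y)\big)$ on $\R^6$. Formally,
$$ u_t=\Div\int K(x-y)\,G\,dy,\qquad -\frac{dH}{dt}=\frac12\iint\frac{K(x-y)\,|G|^2}{u(x)u(y)}\,dx\,dy,\qquad \int G\,dy=m\na u. $$
By the first identity $dE/dt\le C\|G\|_{L^1}$, and by the second this term can be absorbed into the entropy dissipation, up to $C(1+E)$. Thus $H+E$ obeys a linear Gronwall inequality, before anything is known about $\na u$. The third identity then gives the gradient estimate, with no use of symmetry. This structure survives when derivatives are replaced by difference quotients, and the resulting equation is an ODE. Finally, the equation is linear in the product $u(x)u(y)$, which behaves well under weak convergence. Hence no strong compactness is required.

Several of these ideas come from kinetic theory. Solving a truncated collision equation as an ODE and passing to a weak $L^1$ limit is Arkeryd's method for the Boltzmann equation \cite{Ark}. Controlling the symmetrized weak form by the entropy dissipation is the idea behind Villani's $H$-solutions and his grazing collision limit \cite{Vil}. Recovering $\na u$ by integration in the second variable follows Desvillettes \cite{Des}. Difference schemes with an $H$-theorem are known for the Landau equation \cite{DL}, and a different Boltzmann-type approximation of the isotropic operator appears in \cite{Sne}.

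Section \ref{sec.proof} contains the proof of Theorem \ref{thm}. Two classical bounds for the Newtonian potential, used only in its last step, are proved in the Appendix.

\section{Proof of Theorem \ref{thm}}\label{sec.proof}

Unless indicated otherwise, single integrals are over $\R^3$ and double integrals over $\R^6$. Constants $C$ depend only on $u_0$ and $T$, while constants $C_h$ depend on $u_0$ and on a parameter $h\in(0,1]$. Since $s\log(e^{-\lambda}/s)\le e^{-\lambda}$, we have $s\log_-s\le\lambda s+e^{-\lambda}$ for $s,\lambda\ge0$. The choice $\lambda=|x|^2/4$ gives
\begin{equation}\label{young}
s|\log s|\le s\log s+\tfrac12|x|^2s+2e^{-|x|^2/4},\qquad s\ge0,~~x\in\R^3.
\end{equation}
In particular $u_0\log u_0\in L^1(\R^3)$.

\medskip\noindent
{\em Step 1: The approximate problem.}
Let $K_h(z)=\frac1{4\pi(|z|+h)}$ and
$$ (\na_hf)_i(x)=\frac{f(x+he_i)-f(x)}h,\qquad Sf(x)=\frac1{h^2}\sum_{i=1}^3\big(f(x+he_i)+f(x-he_i)\big). $$
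In $u_t=a\Delta u-u\Delta a$ we replace $K$ by $K_h$ and $\Delta$ by the discrete Laplacian $S-6h^{-2}$. The variable $x$ still ranges over $\R^3$. This leads to the problem
\begin{equation}\label{ode}
\begin{cases}
\pa_tu_h=a_h\,Su_h-u_h\,Sa_h,\qquad a_h=K_h*u_h,\\[2pt]
u_h(0)=\max\big\{he^{-|x|},\,\min\{u_0,h^{-1}e^{-|x|}\}\big\}.
\end{cases}
\end{equation}
Because $u_h(0)\le\max\{u_0,e^{-|x|}\}$, the mass $m_h$, the second moment and the entropy of $u_h(0)$ are at most $C$. By dominated convergence $u_h(0)\to u_0$ in $L^1$ as $h\to0$.

\smallskip
{\em Global solvability.}
Let $X$ be the Banach space with norm $\|e^{|x|}f\|_{L^\infty}$. The operator $S$ is bounded on $X$ and on $L^\infty$, and convolution with $K_h$ is bounded from $X$ to $L^\infty$. Replace for a moment $a_hSu_h$ by $|a_hSu_h|$ in \eqref{ode}. The right-hand side is Lipschitz on bounded subsets of $X$, so the Picard--Lindel\"of theorem gives a unique maximal solution $u_h\in C^1([0,T_*);X)$. From $\pa_tu_h\ge-u_hSa_h$ we get
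$$ u_h(t)\ge u_h(0)\exp\Big(-\int_0^tSa_h\,ds\Big)>0. $$
So the modulus can be dropped, and $u_h$ solves \eqref{ode}. Since $S$ is symmetric, $\int u_h(t)\,dx=m_h$. Therefore $0\le a_h\le m_h/h$ and $\|\pa_tu_h\|_X\le C_h\|u_h\|_X$. It follows that $T_*=\infty$ and
\begin{equation}\label{twosided}
e^{-C_h(1+t)}\le e^{|x|}u_h(x,t)\le e^{C_h(1+t)}.
\end{equation}
These bounds and $u_h\in C^1([0,\infty);X)$ justify all the computations with fixed $h$ below. If $u_0$ is even, then so is $u_h$, by uniqueness.

\smallskip
{\em The equation in two variables.}
Omitting $t$, we set for $i=1,2,3$
$$ F_i^+=u_h(x+he_i)\,u_h(y),\qquad F_i^-=u_h(x)\,u_h(y+he_i),\qquad (G_h)_i=\frac{F_i^+-F_i^-}h. $$
Then $G_h$ changes sign when $x$ and $y$ are exchanged, and
\begin{equation}\label{Gh}
G_h=(\na_{h,x}-\na_{h,y})\big(u_h(x)u_h(y)\big),\qquad \int G_h\,dy=m_h\na_hu_h.
\end{equation}
The right-hand side of the equation in \eqref{ode} equals $h^{-1}\sum_i\big(j_i(x)-j_i(x-he_i)\big)$, where
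$$ j_i(x)=\frac{a_h(x)u_h(x+he_i)-u_h(x)a_h(x+he_i)}h=\int K_h(x-y)\,(G_h)_i\,dy. $$
Hence $\int\phi\,\pa_tu_h\,dx=-\int j\cdot\na_h\phi\,dx$ for every measurable $\phi$ of polynomial growth. Symmetrizing in $x$ and $y$ we find
\begin{equation}\label{weak.h}
\int\phi\,\pa_tu_h\,dx=-\frac12\iint\Phi_h\cdot G_h\,dx\,dy,\qquad \Phi_h:=K_h(x-y)\big(\na_h\phi(x)-\na_h\phi(y)\big).
\end{equation}

\medskip\noindent
{\em Step 2: An estimate uniform in $h$.}
Let $H_h(t)$ and $E_h(t)$ be the entropy and the second moment of $u_h(t)$, and define
$$ W_h=\frac1{K_h(x-y)}\sum_{i=1}^3(F_i^++F_i^-),\qquad D_h(t)=\iint\frac{|G_h|^2}{W_h}\,dx\,dy. $$
Take $\phi=\log u_h(t)$ in \eqref{weak.h}. Since $(p-q)(\log p-\log q)\ge2(p-q)^2/(p+q)$ for $p,q>0$,
\begin{equation}\label{Hthm}
H_h'=-\frac1{2h^2}\sum_{i=1}^3\iint K_h(x-y)\,(F_i^+-F_i^-)(\log F_i^+-\log F_i^-)\,dx\,dy\le-D_h.
\end{equation}
Next let $\phi$ be smooth with bounded Hessian. Then $|\na_h\phi(x)-\na_h\phi(y)|\le C\|\na^2\phi\|_\infty|x-y|$, so that $|\Phi_h|\le C\|\na^2\phi\|_\infty$. Also $\iint W_h\,dx\,dy\le C(1+E_h)$, because $1/K_h(x-y)\le4\pi(1+|x|+|y|)$. By \eqref{weak.h} and the Cauchy--Schwarz inequality,
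\begin{equation}\label{CS}
\Big|\frac d{dt}\int u_h\phi\,dx\Big|\le C\|\na^2\phi\|_\infty\,D_h^{1/2}(1+E_h)^{1/2}.
\end{equation}
For $\phi=|x|^2$ this yields $E_h'\le\frac12D_h+C(1+E_h)$. By \eqref{young} and \eqref{Hthm}, the function $Y_h=H_h+E_h+2\int e^{-|x|^2/4}dx$ therefore satisfies
$$ Y_h\ge\int u_h|\log u_h|\,dx+\frac12E_h,\qquad Y_h'+\frac12D_h\le C(1+Y_h),\qquad Y_h(0)\le C. $$
Gronwall's lemma gives the only uniform estimate that we need:
\begin{equation}\label{est}
\sup_{0\le t\le T}\int(1+|x|^2+|\log u_h|)\,u_h\,dx+\int_0^TD_h\,dt\le C.
\end{equation}

\medskip\noindent
{\em Step 3: Limit $h\to0$.}
We use three textbook facts about weak convergence in $L^1(\Omega)$, where $\Omega\subset\R^n$ is open.
\begin{itemize}
\item[(a)] A bounded set is relatively weakly sequentially compact if and only if it is uniformly integrable and tight (Dunford--Pettis; see \cite[Theorem 4.30]{Bre}).
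\item[(b)] If $f_k\wto f$, and $\psi_k\to\psi$ a.e.\ with $\sup_k\|\psi_k\|_\infty<\infty$, then $\int_\Omega f_k\psi_k\to\int_\Omega f\psi$ (by (a) and Egorov's theorem).
\item[(c)] If $\Theta:\R^N\to[0,\infty]$ is convex and lower semicontinuous, then $f\mapsto\int_\Omega\Theta(f)$ is weakly lower semicontinuous (by the lemmas of Fatou and Mazur).
\end{itemize}

\smallskip
{\em Convergence of $u_h$.}
By \eqref{est} and (a), the functions $u_h(t)$, $0\le t\le T$, lie in a fixed weakly compact subset of $L^1(\R^3)$. By \eqref{CS} and \eqref{est}, the functions $t\mapsto\int u_h\phi\,dx$ are bounded in $C^{1/2}([0,T])$ for each $\phi\in C_c^\infty(\R^3)$. Apply the Arzel\`a--Ascoli theorem, with a diagonal argument over integer $T$ and over a countable set of $\phi$ dense in $C_0(\R^3)$. This gives a sequence $h\to0$, fixed from now on, such that
$$ u_h(t)\wto u(t)\quad\text{in }L^1(\R^3)\quad\text{for every }t\ge0. $$
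The limit is weakly continuous in $t$, and so has a jointly measurable version. It is nonnegative, has mass $m$, satisfies $u(0)=u_0$, and is even if $u_0$ is. The bound on the second moment passes to the limit by testing with $\min\{|x|^2,R\}$, and the bound on $\int u_h\log_+u_h\,dx$ does so by (c). Together with \eqref{young}, this proves \eqref{t.mom}.

\smallskip
{\em Convergence of $W_h$.}
Fix $t$. The translates $u_h(\cdot+he_i,t)$ converge to $u(t)$ as distributions, hence weakly in $L^1$ by (a). For $\Psi\in L^\infty(\R^6)$, the functions $\int\Psi(x,y)u_h(y,t)\,dy$ are uniformly bounded and converge to $\int\Psi(x,y)u(y,t)\,dy$ for a.e.\ $x$. By (b), each of $u_h(x)u_h(y)$, $F_i^+$ and, symmetrically, $F_i^-$ converges weakly to $u(x)u(y)$ in $L^1(\R^6)$. By dominated convergence in $t$, the same holds in $L^1(Q)$, where $Q=\R^6\times(0,T)$. The second moment bounds show that the region $|x|+|y|>R\ge1$ contributes at most $C/R$ to $\int_QW_h$ and to $\int_Q|x-y|u(x)u(y)$. Consequently
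$$ W_h\wto W:=\frac{6\,u(x)u(y)}{K(x-y)}\quad\text{in }L^1(Q). $$

\smallskip
{\em Convergence of $G_h$.}
For every measurable $U\subset Q$, the Cauchy--Schwarz inequality and \eqref{est} give
$$ \int_U|G_h|\le C\Big(\int_UW_h\Big)^{1/2}. $$
So $G_h$ inherits boundedness, uniform integrability and tightness from the weakly convergent sequence $W_h$. Its distributional limit is determined by \eqref{Gh}, and (a) yields
$$ G_h\wto G:=(\na_x-\na_y)\big(u(x)u(y)\big)\quad\text{in }L^1(Q),\qquad \int G\,dy=m\na u. $$
In particular $u\in L^1(0,T;W^{1,1}(\R^3))$ and $G=u(y)\na u(x)-u(x)\na u(y)$.

We apply (c) to $\Theta(g,w)=\sup_{\xi\in\R^3}(2\xi\cdot g-w|\xi|^2)$, which equals $|g|^2/w$ if $w>0$, vanishes at the origin, and is $+\infty$ elsewhere. By \eqref{est}, $G=0$ a.e.\ on $\{W=0\}$, and with the convention $0/0=0$,
\begin{equation}\label{D}
\int_0^TD\,dt\le C,\qquad\text{where}\quad D(t):=\int\rho(x,t)\,dx,\quad \rho(x,t):=\int\frac{|G|^2}W\,dy.
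\end{equation}
Finally, for $\phi\in C_c^\infty(\R^3)$ the functions $\Phi_h$ are uniformly bounded and converge whenever $x\ne y$. We integrate \eqref{weak.h} in time and use (b) to obtain, for $0\le t\le T$,
\begin{equation}\label{weak.sym}
\int(u(t)-u_0)\,\phi\,dx=-\frac12\int_0^t\!\!\iint K(x-y)\big(\na\phi(x)-\na\phi(y)\big)\cdot G\,dx\,dy\,ds.
\end{equation}

\medskip\noindent
{\em Step 4: Regularity and weak formulation.}
Since $|\na a|\le|\cdot|^{-2}*u$, the bounds \eqref{t.a} follow from \eqref{t.mom} and Lemma \ref{lem.LlogL}. The remaining claims come from the Cauchy--Schwarz inequality in $y$.

\smallskip
{\em The gradient.}
From $m\na u=\int G\,dy$ and \eqref{t.mom} we get
$$ m^2|\na u|^2\le\rho\int W\,dy\le C\rho\,(1+|x|)\,u. $$
Hence $\gamma|\na\sqrt{u+\delta}|^2\le C\rho$ for all $\delta>0$. In view of \eqref{D}, letting $\delta\to0$ proves \eqref{t.grad}. The same pointwise bound, together with Lemma \ref{lem.Hardy}, gives for a.e.\ $t$
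\begin{equation}\label{W11}
8\pi\|a\|_{L^\infty}\le\|\na u\|_{L^1}\le CD^{1/2}\Big(\int(1+|x|)\,u\,dx\Big)^{1/2}\le CD^{1/2}.
\end{equation}

\smallskip
{\em The flux.}
Since $\int K(x-y)^2\,W\,dy=6au$, we have $\int K(x-y)|G|\,dy\le(6\rho\,au)^{1/2}$. By \eqref{W11},
$$ \iint K(x-y)\,|G|\,dx\,dy\le\big(6mD\|a\|_{L^\infty}\big)^{1/2}\le CD^{3/4}. $$
Thus $K(x-y)G\in L^1(Q)$ and, because $\na a=K*\na u$,
$$ J:=\int K(x-y)\,G\,dy=a\na u-u\na a\in L^{4/3}(0,T;L^1(\R^3)). $$
Moreover $\|a\na u\|_{L^1}\le CD$ by \eqref{W11}, so each of the two terms in $J$ is integrable on $\R^3\times(0,T)$.

\smallskip
{\em The equation.}
As $K(x-y)G$ is integrable and antisymmetric, \eqref{weak.sym} becomes
$$ \int(u(t)-u_0)\,\phi\,dx=-\int_0^t\!\!\int J\cdot\na\phi\,dx\,ds,\qquad 0\le t\le T. $$
By cutoff, mollification and dominated convergence, this identity extends to all $\phi\in W^{1,\infty}(\R^3)$. It then says that
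$$ u\in W^{1,4/3}\big(0,T;W^{1,\infty}(\R^3)'\big),\qquad u(0)=u_0,\qquad \langle\pa_tu,\phi\rangle=-\int J\cdot\na\phi\,dx. $$
This gives \eqref{t.weak} and shows that $\pa_tu$ is a continuous functional on $L^\infty(0,T;W^{1,\infty}_c(\R^3))$. The rest of \eqref{t.dt}, and \eqref{t.init}, follow from the embeddings
$$ W^{2,4}(\R^3,\gamma^{-1}dx)\hookrightarrow W^{2,4}(\R^3)\hookrightarrow W^{1,\infty}(\R^3). $$
Theorem \ref{thm} is proved.\qed

\section*{Appendix}

The first lemma is Hardy's inequality in $L^1$. The second is a weak form of the classical $L\log L$ endpoint of fractional integration (see \cite{ON}). It replaces the argument with Jensen's inequality in \cite{GZ}.

\begin{lemma}\label{lem.Hardy}
If $0\le f\in W^{1,1}(\R^3)$, then $8\pi\|K*f\|_{L^\infty}\le\|\na f\|_{L^1}$.
\end{lemma}

\begin{proof}
For $\delta>0$ the smooth field $V(z)=z(|z|^2+\delta)^{-1/2}$ has bounded derivatives, $|V|\le1$, and $\Div V\ge2(|z|^2+\delta)^{-1/2}$. Integration by parts gives
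$$ 2\int\frac{f(x+z)}{(|z|^2+\delta)^{1/2}}\,dz\le-\int V(z)\cdot\na f(x+z)\,dz\le\|\na f\|_{L^1}, $$
and we let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem.LlogL}
Let $k\in\{1,2\}$ and let $B\subset\R^3$ be a ball. For every measurable $f\ge0$,
$$ \big\||\cdot|^{-k}*f\big\|_{L^{3/k}(B)}\le C_B\Big(1+\int f\,(1+\log_+f)\,dy\Big). $$
\end{lemma}

\begin{proof}
For $s>0$ and $z\ne0$ we have
$$ s|z|^{-k}\le s+|z|^{-5/2}\chi_{\{|z|<1\}}+s|z|^{-k}\chi_{\{s^{-2}<|z|<1\}}, $$
because $|z|\le s^{-2}$ means $s\le|z|^{-1/2}$. The norm of the last term in $L^{3/k}(dz)$ is $s\,(8\pi\log_+s)^{k/3}$. Put $s=f(y)$ and $z=x-y$, and integrate over $\{y:f(y)>0\}$. The first two terms contribute at most the constant $\|f\|_{L^1}+8\pi$. By Minkowski's integral inequality, the third contributes a function whose norm in $L^{3/k}(\R^3)$ is at most $\int f\,(1+8\pi\log_+f)\,dy$.
\end{proof}

\end{document}
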